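\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{OpenP}[theorem]{Open problem}
\def\curl{\operatorname{curl}}
\def\div{\operatorname{div}}
\def\rot{\operatorname{rot}}
\def\Ad{\operatorname{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\rightsquigarrow}
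\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\title[Remote tracking of rigid bodies in a $3$D perfect fluid]{Remote trajectory tracking of rigid bodies\\ in a $3$D perfect fluid with arbitrary vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several rigid bodies move in an inviscid incompressible fluid which fills a bounded domain of dimension two or three. The only control is the flow through an arbitrarily small open part of the outer wall. We fix any time horizon and any smooth initial velocity, with no condition on its size or vorticity. We prove that a smooth collision-free motion of the bodies is followed exactly by some smooth controlled solution if and only if it obeys the conservation laws due to the rotational symmetries of the bodies, if they have any. The normal velocity lies in a finite-dimensional space depending only on the geometry and on the minimal clearance, and it vanishes at the initial and final times. The final fluid velocity can also be prescribed approximately. In particular the control prevents blow-up, although the vorticity on the surface of the bodies cannot be flushed out. This extends to three dimensions the tracking result of Glass, Kolumb\'an and Sueur. In their setting of planar flows with bounded vorticity, we also solve their open problem of starting from a vanishing control. The proof combines averaging with a density property of the Lie algebra generated by potential flows along a curved wall.
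\end{abstract}
\maketitle

\section{The model: rigid bodies in a perfect fluid}

Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be a bounded connected open set with smooth boundary. The shapes of the bodies are compact sets $\cS^0_1,\dots,\cS^0_N$. Each is the closure of an open set with smooth connected boundary and has its center of mass at the origin. A configuration is an element $q=(h_\kappa,R_\kappa)_\kappa$ of $(\R^d\times SO(d))^N$, and we set
\[
\cS_\kappa(q):=h_\kappa+R_\kappa\cS^0_\kappa,\qquad \cF(q):=\Omega\setminus\bigcup_\kappa\cS_\kappa(q).
\]
Let $\cQ$ be the set of configurations in which the bodies are disjoint and contained in $\Omega$. Let $\cQ_\delta$ be the compact subset where their distances to each other and to $\partial\Omega$ are at least $\delta>0$. For $q\in\cQ$ the set $\cF(q)$ is connected, and $n$ denotes its outward unit normal. Along a motion $t\mapsto q(t)$ we write $\cS_\kappa(t)$ and $\cF(t)$, and we call $r_\kappa(t)$ the angular velocities.

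The fluid has density one. Its velocity $u$ and pressure $P$ satisfy
\begin{gather}
\partial_tu+(u\cdot\nabla)u+\nabla P=0,\qquad \div u=0\qquad\text{in }\cF(t),\label{Euler}\\
u\cdot n=\big(h_\kappa'+r_\kappa\wedge(x-h_\kappa)\big)\cdot n\qquad\text{on }\partial\cS_\kappa(t).\label{interface}
\end{gather}
For $d=2$, $r\wedge x$ means $rx^\perp$. Let $m_\kappa$ be the mass of body $\kappa$ and $\mathcal J_\kappa(t)$ its inertia tensor. For a rigid field $\xi(x)=\ell+r\wedge(x-h_\kappa(t))$ put
\[
F_\kappa(t)[\xi]:=m_\kappa h_\kappa''\cdot\ell+(\mathcal J_\kappa r_\kappa)'\cdot r .
\]
The balances of linear and angular momentum then read
\begin{equation}\label{Newton}
F_\kappa(t)[\xi]=\int_{\partial\cS_\kappa(t)}P\,\xi\cdot n\qquad\text{for every $\kappa$ and every rigid field }\xi .
\end{equation}

We call the motion \emph{admissible} if $F_\kappa(t)[\xi]=0$ whenever $\xi$ is a rigid field tangent to $\partial\cS_\kappa(t)$. By \eqref{Newton}, this is necessary whatever the fluid does. A nonzero field of this kind exists only for a disk or a solid of revolution, so for all other shapes every motion is admissible. For a homogeneous disk or ball, the condition says that the angular velocity is constant.

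\section{The control on the external boundary}

Let $\Sigma$ be a nonempty open subset of $\partial\Omega$ and let
\[
\cC:=\Big\{g\in C_c^\infty(\Sigma)\ :\ \int_\Sigma g=0\Big\}.
\]
Elements of $\cC$ are extended by zero to $\partial\cF(q)$. We require
\begin{equation}\label{bc}
u\cdot n=g(t)\quad\text{on }\partial\Omega,\qquad g(t)\in\cC .
\end{equation}
The vorticity which enters where $g<0$ is a second control. As is customary for the Euler equations \cite{Coron,Glass3D,GH}, we construct the solution and read the controls from its traces.

Given a motion $q$, an \emph{Euler flow along $q$} is a pair $(u,P)$ satisfying \eqref{Euler}, \eqref{interface} and \eqref{bc}. It is a \emph{solution} if \eqref{Newton} holds too. \emph{Smooth} means $C^\infty$ in $(t,x)$ up to the boundary. A vector field on $\cF(t)$ is \emph{compatible at time $t$} if it is divergence-free, satisfies \eqref{interface} and is tangent to $\partial\Omega$.

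\section{Main results: exact tracking from any initial velocity}

The first theorem characterizes the motions that can be tracked.

\begin{theorem}\label{main}
For every $\delta>0$ there is a finite-dimensional subspace $\cE$ of $\cC$ with the following properties. Let $T>0$, let $q\in C^\infty([0,T];\cQ_\delta)$, and let $u_0$ be a smooth field, compatible at time $0$.
\begin{enumerate}[1)]
\item There is a smooth solution along $q$ on $[0,T]$ with $u(0)=u_0$ if and only if $q$ is admissible.
\item Suppose that $q$ is admissible. Let $u_T$ be a smooth field, compatible at time $T$, and let $1<p<\infty$ and $\eta>0$. Then the solution can be chosen so that
\[
g\in C^\infty([0,T];\cE),\qquad g(0)=g(T)=0,\qquad \|u(T)-u_T\|_{L^p(\cF(T))}\leq\eta .
\]
\end{enumerate}
\end{theorem}

In the two situations where vorticity is not stretched, we need less regularity and no entering vorticity.

\begin{theorem}\label{rough}
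Let $\delta$ and $\cE$ be as above, let $q\in C^2([0,T];\cQ_\delta)$ be admissible, and let $u_0\in H^1(\cF(0))$ be compatible at time $0$. Assume either
\begin{enumerate}[(a)]
\item $d=2$, $\Omega$ is simply connected and $\curl u_0$ is bounded, or
\item $\curl u_0=0$.
\end{enumerate}
Then there are $g\in C^1([0,T];\cE)$ with $g(0)=g(T)=0$ and a solution along $q$ with $u(0)=u_0$ such that
\[
u\in C^0([0,T];W^{1,p})\cap C^1([0,T];L^p),\qquad P\in C^0([0,T];W^{1,p})\qquad\text{for all }p<\infty .
\]
The entering vorticity is zero, and $\|\curl u(t)\|_\infty\leq\|\curl u_0\|_\infty$.
\end{theorem}

Function spaces on $\cF(t)$ are understood after pull-back to a fixed domain. In case (a) the condition on the entering vorticity has the usual weak meaning, recalled in \eqref{weak}. We now comment on these statements.

\medskip\noindent\textbf{Comparison with \cite{GKS2}.}
Glass, Kolumb\'an and Sueur proved exact tracking for $d=2$, bounded vorticity and bodies which are not disks \cite[Theorem 3.1]{GKS2}, after the controllability result \cite{GKS1}. They prescribe the initial vorticity and circulations, while the initial normal velocity is dictated by their feedback law. They leave open the three-dimensional case and the preservation of regularity. Theorem~\ref{main} settles both, for all shapes and with the whole initial velocity prescribed. The only earlier result on exact remote tracking in dimension three that we know of is \cite{Kol}, for a quasi-static Stokes flow. On the other hand, our controls are not static feedbacks, and we prove no analogue of the uniqueness part of \cite[Theorem 3.1]{GKS2}.

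\medskip\noindent\textbf{Energy saving.}
Open problem 10.1 of \cite{GKS2} asks for tracking with $g(0)=0$ when the target satisfies the uncontrolled equations at $t=0$. Theorem~\ref{rough}(a) gives this without the assumption at $t=0$, and with $g(T)=0$ as well. The problem is stated there with $q$ of class $C^2$ and $g$ smooth in time, and that regularity has to be adjusted. Indeed, for an irrotational flow and a smooth $g$, the motion solves a differential equation with smooth coefficients and is therefore smooth.

\medskip\noindent\textbf{Blow-up and control of the fluid.}
Singularities from smooth data have been constructed for the uncontrolled three-dimensional Euler equations, see \cite{CH,ABC}. When the control zone meets every boundary component, Glass \cite{Glass3D} proved exact controllability by flushing out all the vorticity. This is impossible here, since fluid particles on a body never leave it. For a general control zone, the Lagrangian result of Glass and Horsin \cite{GH} takes the time small in order to avoid blow-up.

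Our proof allows $N=0$. It then shows that any open part of the boundary suffices to keep a three-dimensional Euler flow smooth for any given time, and to control it approximately in $L^p$. We have not found this in the literature; for $d=2$ see \cite{Coron,GlassAdd}. One cannot take $p=\infty$ in Theorem~\ref{main}: by Kelvin's theorem, if $u_0$ has zero circulation along all loops on a body, so does $u(T)$.

\medskip\noindent\textbf{The method and its sources.}
We first ignore \eqref{Newton} and construct a smooth Euler flow on $[0,T]$. The fluid evolves freely for a short time, and a very fast control then approximately undoes the deformation of its vorticity, so that the same step can be repeated. Away from the uncontrolled walls this is done by flushing, as in Coron's return method \cite{Coron,Glass3D}. On the walls we use commutators of flows which are potential near them, that is, Stokes drifts \cite{CL}. The main new point is Proposition~\ref{Lie}: thanks to the curvature of a closed surface, these commutators generate all incompressible deformations of the wall to first order, including shear. Lie brackets on groups of diffeomorphisms are a known tool in control, see \cite{AC,AK}.

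We then add a fast vibration which hardly changes the vorticity but exerts any prescribed mean force. This is convexification in the spirit of Agrachev and Sarychev \cite{AS}. The use of the quadratic part of the pressure to produce arbitrary forces, and the constraint $Bg=0$ below, come from \cite{GKS1,GKS2}. The possibility of also using the term $(Bg)'$ is raised in \cite[Section 10]{GKS2}.

\section{Organisation of the paper}

Section~\ref{sec:dec} decomposes the velocity. Section~\ref{sec:ref} rewrites the system as a transport equation coupled with an ordinary differential equation. In Section~\ref{sec:design} we construct $\cE$ and turn any smooth Euler flow into a solution. Section~\ref{sec:main} constructs an Euler flow on $[0,T]$ and completes the proof of Theorem~\ref{main}. Theorem~\ref{rough} is proved in Section~\ref{sec:rough}, and Section~\ref{sec:open} states a remaining question. From now on $\delta$ is fixed.

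\section{Decomposition and extension of the fluid velocity}\label{sec:dec}

\subsection{Potentials and the Leray projector}
For a smooth function $K$ of zero mean on $\partial\cF(q)$, let $\cA[q,K]$ be the harmonic function of zero mean in $\cF(q)$ with normal derivative $K$. Let $\PP_q$ be the Leray projector, which maps onto the divergence-free fields tangent to $\partial\cF(q)$ and annihilates gradients. Write $(\nabla v)_{ij}=\partial_jv_i$ and $\rot v:=\nabla v-(\nabla v)^t$. For $k\geq0$ and $1<p<\infty$, the projector is bounded on $W^{k,p}(\cF(q))$ and
\begin{equation}\label{elliptic}
\|\PP_qv\|_{W^{k+1,p}}\leq C\big(\|\rot v\|_{W^{k,p}}+\|v\|_{L^p}\big),
\end{equation}
see \cite{Schwarz}. Locally in $q$, the domains $\cF(q)$ are the images of a fixed domain by diffeomorphisms depending smoothly on $q$. After pull-back these operators depend smoothly on $q$, and their bounds are uniform on $\cQ_\delta$.

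We denote by $\Gamma(q)$ the union of the components of $\partial\cF(q)$ which do not meet $\Sigma$. It contains the boundaries of the bodies.

\subsection{Fields on the whole space}
Fix a closed ball $\mathbb B$ whose interior contains $\overline\Omega$, and let $\cD$ be the Fr\'echet space of smooth vector fields on $\R^d$ supported in $\mathbb B$. We use the norms
\[
\|v\|_k:=\|v\|_{W^{k,4}(\R^d)},\qquad |v|_k:=\|v\|_k+\|\rot v\|_k .
\]
Recall that $W^{1,4}\subset L^\infty$. We apply Seeley's reflection \cite{Seeley} in thin collars of $\partial\Omega$ and of the bodies, the latter moving rigidly. This gives linear extension operators $E_q:C^\infty(\overline{\cF(q)};\R^d)\to\cD$ which depend smoothly on $q$ and are bounded in every $W^{k,4}$, uniformly on $\cQ_\delta$.

Velocities will be transported as $1$-forms. Accordingly we set
\begin{equation}\label{Cartan}
\cL_Uv:=(U\cdot\nabla)v+(\nabla U)^tv=(\rot v)U+\nabla(U\cdot v),\qquad
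\Psi_*v:=\big((\nabla\Psi)^{-t}v\big)\circ\Psi^{-1}.
\end{equation}
Both operations preserve gradients and commute with the exterior derivative, which is represented by $\rot$. If $\Phi_t$ is the flow map of $U$, then $(\Phi_t)_*v$ solves $\partial_tv+\cL_Uv=0$. For $X\in\cD$, $\exp X$ denotes the time-one map of $X$.

\subsection{Decomposition along a motion}
Given a motion $q$, we write $\cA_t$, $\PP_t$, $E_t$, $\Gamma(t)$ for the objects attached to $q(t)$. Truncating a stream function or a vector potential, we find a divergence-free field $b(t,\cdot)\in C_c^\infty(\Omega)$ which equals the rigid velocity near each body. Its flow map $\Theta_t$ sends $\cF(0)$ onto $\cF(t)$ and is an isometry near each component of $\Gamma(0)$. Put
\[
u_\cS(t):=\nabla\cA_t[b\cdot n],\qquad \fu(t,v,g):=\PP_tv+u_\cS(t)+\nabla\cA_t[g].
\]
The field $\fu(t,v,g)$ is divergence-free and satisfies \eqref{interface} and \eqref{bc}. Conversely, every field $u$ with these properties equals $\fu(t,u,g)$.

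\section{Reformulation of the Euler and Newton equations}\label{sec:ref}

\subsection{The Euler equations as a transport equation}
We use a Weber-type formulation, compare \cite{Const}:
\begin{equation}\label{transport}
\partial_tv+\cL_Uv=f\quad\text{in }\R^d,\qquad U=E_t\,\fu(t,v,g),\qquad\text{where }f(t)=0\text{ in }\cF(t).
\end{equation}
Since $U-b$ is tangent to $\Gamma(t)$, the flow map of $U$ carries $\Gamma(t)$ along with it.

\begin{lemma}\label{weber}
Let $q$ be smooth.
\begin{enumerate}[(i)]
\item If $v,f$ (with values in $\cD$) and $g$ are smooth and satisfy \eqref{transport}, then $\fu(t,v,g)$ is a smooth Euler flow. Every smooth Euler flow is obtained in this way.
\item If two smooth Euler flows on adjacent time intervals have the same velocity at the common endpoint, and $g=0$ near that time, then their concatenation is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $\cF(t)$ the field $u=\fu(t,v,g)$ differs from $v$ by a gradient, and $U=u$. Hence $\partial_tu+\cL_uu$ is a gradient, and $\cL_uu=(u\cdot\nabla)u+\frac12\nabla|u|^2$ gives \eqref{Euler}. Conversely, given $(u,P)$, let $U=E_tu$ and solve $\partial_t\theta+U\cdot\nabla\theta=E_t(\frac12|u|^2-P)$ with zero initial value. Then $v:=U-\nabla\theta$ satisfies $\fu(t,v,g)=u$, and $f:=\partial_tv+\cL_Uv$ vanishes in $\cF(t)$.

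(ii) Near the junction $P$ solves a Neumann problem whose data involve only $q$, $u$ and $\nabla u$. By induction, the one-sided time derivatives of $u$ and $\nabla P$ at the junction are determined by the common value of $u$. We normalize $P$ to have zero mean.
\end{proof}

\subsection{The Newton equations as a differential equation for the control}
For each $\kappa$, choose a complement, in the space of rigid fields, of those tangent to $\partial\cS^0_\kappa$. Choose a basis of it and let the basis move with the body. Altogether we get fields $\xi_1(q),\dots,\xi_m(q)$, each attached to one body. Let $K_k(q)$ equal $\xi_k\cdot n$ on the boundary of that body and zero on the rest of $\partial\cF(q)$. The functions $K_k$ are linearly independent and have zero mean on each body. For an admissible motion, \eqref{Newton} is equivalent to
\[
\int_{\partial\cF(t)}PK_k=F_k(t)\qquad(1\leq k\leq m),
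\]
where $F_k(t):=F_\kappa(t)[\xi_k]$ and $\kappa$ is the body carrying $\xi_k$.

Let $\varphi_k:=\cA[q,K_k]$ be the Kirchhoff potentials. For $g\in\cC$ and $\alpha=\cA[q,g]$, define the vectors of $\R^m$
\[
B(q)g:=\Big(\int_{\partial\cF(q)}\alpha K_k\Big)_k,\qquad
\mathfrak Q(q)[g]:=\Big(\frac12\int_{\partial\cF(q)}|\nabla\alpha|^2K_k\Big)_k .
\]
Consider an Euler flow with at least the regularity stated in Theorem~\ref{rough}. We have
\[
\int_{\partial\cF}PK_k=\int_\cF\nabla P\cdot\nabla\varphi_k,\qquad
\int_\cF u\cdot\nabla\varphi_k=\int_\cF u_\cS\cdot\nabla\varphi_k+(Bg)_k .
\]
By \eqref{Euler} and Reynolds' formula, \eqref{Newton} is therefore equivalent to
\begin{equation}\label{ode}
\frac{d}{dt}\big(B(q)g\big)=\cN(t,u),
\end{equation}
where
\begin{multline*}
\cN_k(t,u):=-F_k(t)-\frac d{dt}\int_{\cF(t)}u_\cS\cdot\nabla\varphi_k+\int_{\cF(t)}u\cdot\nabla\partial_t\varphi_k\\
+\int_{\partial\cF(t)}(b\cdot n)\,u\cdot\nabla\varphi_k-\int_{\cF(t)}\big((u\cdot\nabla)u\big)\cdot\nabla\varphi_k .
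\end{multline*}
The map $\cN(t,\cdot)$ is a polynomial of degree two on $W^{1,4}(\cF(t))$, sequentially continuous for weak convergence. Since $(\nabla\alpha\cdot\nabla)\nabla\alpha=\frac12\nabla|\nabla\alpha|^2$, an integration by parts shows that
\begin{equation}\label{quadpart}
\text{the quadratic part of }\ g\longmapsto\cN\big(t,\fu(t,v,g)\big)\ \text{ is }\ -\mathfrak Q(q(t))[g].
\end{equation}

\subsection{Local existence and averaging}
All the systems met below have the following form, for an unknown $Z=(v,y)\in\cD\times\R^m$:
\begin{equation}\label{abstract}
\partial_tv+\cL_Uv=f(t),\qquad U=\mathcal K(t)Z+W(t),\qquad y'=Y(t,Z).
\end{equation}
We abbreviate this as $Z'=\mathcal G(t,Z)$ and set $|Z|_k:=|v|_k+|y|$. We assume that the data are continuous in time, that $f$, $W$ and the linear maps $\mathcal K(t)$ take values in $\cD$, and that
\[
\|\mathcal K(t)Z\|_{k+1}\leq C_k|Z|_k,\qquad\|W(t)\|_{k+1}+|f(t)|_k\leq C_k\qquad(k\geq0).
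\]
We also assume that $Y(t,\cdot)$ is a polynomial of degree at most two, whose homogeneous parts have norms at most $C_0$ with respect to $|\cdot|_0$. In the applications the bound on $\mathcal K$ comes from \eqref{elliptic}.

\begin{lemma}\label{cauchy}
\begin{enumerate}[(i)]
\item For $M>0$ there is $\tau=\tau(M,C_0,C_1)>0$ such that every initial value with $|Z|_1\leq M$ gives a unique solution on any interval of length at most $\tau$. Its norm $|Z(t)|_k$ is bounded in terms of $C_0,\dots,C_k$ and the initial norm $|Z|_k$. It is smooth in time if the data are.
\item Let $\mathcal G^n$ and $\mathcal G$ satisfy these assumptions on $[0,T]$ with the same constants. Suppose that for all $t$ and every fixed $Z\in\cD\times\R^m$,
\[
\int_0^t\mathcal G^n(s,Z)\,ds\longrightarrow\int_0^t\mathcal G(s,Z)\,ds\qquad\text{in }L^4\times\R^m .
\]
Suppose that the limit system has a solution $Z$ on $[0,T]$ and that $Z^n(0)\to Z(0)$ in $\cD\times\R^m$. Then for large $n$ the solution $Z^n$ exists on $[0,T]$, and $Z^n\to Z$ in $C^0([0,T];\cD\times\R^m)$.
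\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pair $w=(v,\rot v)$ solves $\partial_tw+U\cdot\nabla w=\mathcal M(\nabla U,w)+(f,\rot f)$, with $\mathcal M$ bilinear. The usual $L^4$ estimate and Moser's inequalities give, for $k\geq1$,
\begin{equation}\label{tame}
\frac d{dt}|v|_k\leq c_k\big(\|U\|_2\,|v|_k+\|U\|_{k+1}\,|v|_1\big)+|f|_k .
\end{equation}
For two such linear equations with the same $f$,
\begin{equation}\label{diff}
\frac d{dt}|v-\tilde v|_0\leq c\big(\|U\|_2\,|v-\tilde v|_0+\|U-\tilde U\|_1\,|\tilde v|_1\big).
\end{equation}
Define $Z^{i+1}$ by solving the linear equations obtained by inserting $Z^i$ in $U$ and $Y$. By \eqref{tame} with $k=1$, the bound $|Z^i|_1\leq 2M+1$ propagates on an interval of length $\tau(M,C_0,C_1)$. Then \eqref{tame} is linear in the higher norms, which are thus bounded on the same interval. By \eqref{diff} the iteration converges in $|\cdot|_0$, hence in every norm, and the solution is unique. Time regularity follows from the equation.

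(ii) Take $M=1+\max_t|Z(t)|_1$. On $[0,\tau]$ the $Z^n$ and their time derivatives are bounded in $\cD\times\R^m$, so a subsequence converges uniformly to some $\tilde Z$. On bounded sets for $|\cdot|_1$, the maps $\mathcal G^n(t,\cdot)$ are uniformly Lipschitz from $|\cdot|_1$ to $L^4\times\R^m$. Approximating $\tilde Z$ by step functions, we can pass to the limit in $\int_0^t\mathcal G^n(s,Z^n(s))\,ds$. By uniqueness $\tilde Z=Z$, and the whole sequence converges. We repeat this on $[\tau,2\tau]$, and so on.
\end{proof}

\section{Design of the controls}\label{sec:design}

\subsection{Approximation by controlled potentials}
The following Runge-type property replaces the complex analysis of \cite{GKS1,GKS2}. Its proof is the classical duality argument.

\begin{lemma}\label{runge}
Let $q\in\cQ$, let $\Sigma_0\subset\Sigma$ be open and nonempty, and let $g$ range over the elements of $\cC$ supported in $\Sigma_0$.
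\begin{enumerate}[(i)]
\item The functions $\cA[q,g]+c$, $c\in\R$, are dense in $C^\infty(\partial\cF(q)\setminus\overline{\Sigma_0})$. In particular they are dense in $C^\infty(\Gamma(q))$.
\item For each $x\in\cF(q)$, the vectors $\nabla\cA[q,g](x)$ span $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu$ be a distribution with compact support in $\partial\cF\setminus\overline{\Sigma_0}$ which annihilates these functions. As $\langle\mu,1\rangle=0$, there is a harmonic $w$ with $\partial_nw=\mu$, smooth up to the boundary away from the support of $\mu$ \cite{LM}. Green's formula gives $\int_{\Sigma_0}gw=\langle\mu,\cA[q,g]\rangle=0$ for all our $g$. So $w$ is constant on $\Sigma_0$, where $\partial_nw=0$. By unique continuation $w$ is constant in $\cF$, and $\mu=0$. The Hahn--Banach theorem concludes.

(ii) If $e$ is orthogonal to all these vectors, solve $\Delta w=e\cdot\nabla\delta_x$ with $\partial_nw=0$. The same argument shows that $w$ is constant in $\cF\setminus\{x\}$. Near $x$ it differs from a dipole of moment $e$ by a smooth function, so $e=0$.
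\end{proof}

\subsection{Controls which produce forces}

\begin{lemma}\label{forces}
There are a finite-dimensional space $\cE_1\subset\cC$, linear maps $G(q):\R^m\to\cE_1$, elements $g_1(q),\dots,g_J(q)$ of $\cE_1$ and positive numbers $\mu_j(q,c)$, all smooth in $(q,c)\in\cQ_\delta\times\R^m$, such that
\[
B(q)G(q)=\mathrm{Id},\qquad B(q)g_j(q)=0,\qquad\sum_{j=1}^J\mu_j(q,c)\,\mathfrak Q(q)[g_j(q)]=c .
\]
\end{lemma}

\begin{proof}
For $\ell\in\R^m\setminus\{0\}$ let $K_\ell:=\sum\ell_kK_k$, a nonzero function with zero mean on each body. By Lemma~\ref{runge}(i), $\ell\cdot B(q)$ is not zero on $\cC$, so $B(q)$ is onto. Near each $q$ it has a smooth right inverse with values in a fixed finite-dimensional space. A finite partition of unity on $\cQ_\delta$ yields $G$. Set $\Pi(q):=\mathrm{Id}-G(q)B(q)$.

Fix $q$ and $\ell\neq0$. The function $K_\ell$ is positive on a nonempty proper open subset $O$ of some $\partial\cS_\kappa(q)$. Choose a nonzero $\psi\in C_c^\infty(O)$ orthogonal to $K_1,\dots,K_m$. Then $\int|\nabla_\Gamma\psi|^2K_\ell>0$. Take $g^n\in\cC$ such that $\cA[q,g^n]\to\psi$ in $C^\infty(\Gamma(q))$, up to constants. Then $B(q)g^n\to0$. Since $\nabla\cA[q,g^n]$ is tangent to $\Gamma(q)$, we get $\ell\cdot\mathfrak Q(q)[\Pi(q)g^n]>0$ for large $n$.

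This inequality is open in $(q,\ell)$. By compactness of $\cQ_\delta\times\mathbb S^{m-1}$, there are $\hat g_1,\dots,\hat g_J\in\cC$ such that, with $g_j(q):=\Pi(q)\hat g_j$, the vectors $e_j(q):=\mathfrak Q(q)[g_j(q)]$ lie in no closed half-space through the origin. Their convex cone is thus $\R^m$. Applying this to $c-\sum e_j(q)$, we write any $c$ as a combination of the $e_j(q)$ with positive coefficients. Since the $e_j(q)$ span $\R^m$, the coefficients extend smoothly to nearby $(q,c)$. A partition of unity gives the $\mu_j$.
\end{proof}

For a motion $q$ on $[0,T]$ and an integer $n\geq1$, define the vibration
\[
\mathcal O_n(t,c):=\sum_{j=1}^J\sqrt{2\mu_j(q(t),c)}\;\sin\Big(\frac{jn\pi t}T\Big)\,g_j(q(t)).
\]
It belongs to the kernel of $B(q(t))$ and vanishes at $t=0$ and $t=T$. If continuous functions $c_n$ converge uniformly to $c$, the Riemann--Lebesgue lemma gives
\begin{equation}\label{RL}
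\mathcal O_n(t,c_n(t))\rightharpoonup0,\qquad\mathfrak Q(q(t))\big[\mathcal O_n(t,c_n(t))\big]\rightharpoonup c(t)\qquad\text{weakly-$*$ in }L^\infty(0,T).
\end{equation}

\subsection{Controls which expel fluid particles}
For $g\in\cC$ let $X_{q,g}:=E_q\nabla\cA[q,g]\in\cD$. The next lemma is a variant of the flushing lemmas of \cite{Coron,Glass3D}, with a fixed finite-dimensional space of controls.

\begin{lemma}\label{expel}
There is a finite-dimensional space $\cE_2\subset\cC$ such that, for all $q\in\cQ_\delta$ and $x\in\overline{\cF(q)}\setminus\Gamma(q)$, some finite product of maps $\exp X_{q,g}$, $g\in\cE_2$, sends $x$ outside $\overline\Omega$.
\end{lemma}

\begin{proof}
We first fix $q$ and allow all $g\in\cC$. The set $A$ of points of $\overline\cF$ which can be expelled is relatively open. It contains each $x\in\Sigma$, as one sees by taking $g(x)>0$. By Lemma~\ref{runge}(ii) and the inverse function theorem, the orbit of a point $x\in\cF$ contains a neighborhood of $x$. So $A\cap\cF$ is closed in $\cF$, and $\cF\subset A$.

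Now let $x\in\partial\cF\setminus\Sigma$ and choose $\Sigma_0\Subset\Sigma$. For $g$ supported in $\Sigma_0$, the fields $X_{q,g}$ are tangent to $\partial\cF$ near $x$, and they span its tangent space at $x$ by Lemma~\ref{runge}(i). So the orbit of $x$ contains a neighborhood of $x$ in $\partial\cF$. Hence $A\cap\partial\cF$ is open and closed in $\partial\cF$, and $A\supset\overline\cF\setminus\Gamma$.

We now reduce to finitely many $g$. Let $z$ be the signed distance to $\Gamma(q)$, positive on the fluid side. For $x\in\Gamma(q)$, Lemma~\ref{runge}(i) provides $g$ such that $\alpha=\cA[q,g]$ has $\Delta_\Gamma\alpha(x)\neq0$. On $\Gamma$ we have $\partial_z\alpha=0$ and $\partial_z^2\alpha=-\Delta_\Gamma\alpha$. So $X_{q',g}\cdot\nabla z$ is nonzero at $x'$ for all $(q',x')$ near $(q,x)$ with $z>0$. By compactness there are $\rho>0$ and finitely many $g$ such that, for all $q\in\cQ_\delta$, at each point of the collar $\{0<z\leq\rho\}$ one of the fields satisfies $X_{q,g}\cdot\nabla z\neq0$.

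Under these fields, the orbit of any point of the collar reaches $\{z=\rho\}$. Otherwise its closure would be an invariant compact set on which $z$ has a maximum in $(0,\rho]$, which is impossible. Finally, the pairs $(q,x)$ with $q\in\cQ_\delta$, $x\in\overline{\cF(q)}$ and $\operatorname{dist}(x,\Gamma(q))\geq\rho$ form a compact set. Being expelled by a given product is an open condition on $(q,x)$, so finitely many further $g$ suffice.
\end{proof}

We define $\cE:=\cE_1+\cE_2$.

\subsection{From an Euler flow to a solution}

\begin{proposition}\label{adjust}
Let $q\in C^\infty([0,T];\cQ_\delta)$ be admissible. Let $\bar u$ be a smooth Euler flow along $q$ on $[0,T]$ whose normal velocity $\bar g$ takes values in $\cE$. Then there are smooth solutions $u^n$ along $q$, with normal velocities $g^n$ in $\cE$, such that
\[
u^n(0)=\bar u(0),\qquad g^n(T)=\bar g(T),\qquad u^n(T)\to\bar u(T)\ \text{ in }C^\infty .
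\]
\end{proposition}

\begin{proof}
Let $(\bar v,f)$ represent $\bar u$ as in Lemma~\ref{weber}. For $\nu\in\R^m$ put $y_\nu(t):=t\nu/T$. Let $v_\nu$ solve \eqref{transport} with the same $f$, with $g=\bar g+Gy_\nu$ and with initial value $\bar v(0)$. By Lemma~\ref{cauchy}, $v_\nu$ exists on $[0,T]$ and depends continuously on $\nu$ in a small ball $|\nu|\leq\nu_0$. Set
\[
c_\nu(t):=\cN\big(t,\fu(t,v_\nu,\bar g+Gy_\nu)\big)-(B\bar g)'-\nu/T .
\]
Consider \eqref{transport}, again with the same $f$, coupled with
\begin{equation}\label{closed}
g=\bar g+Gy+\mathcal O_n(t,c_\nu(t)),\qquad y'=\cN\big(t,\fu(t,v,g)\big)-(B\bar g)',
\end{equation}
and with initial value $(\bar v(0),0)$. Since $Bg=B\bar g+y$, the second equation is exactly \eqref{ode}. So any solution of this system gives a smooth solution along $q$ which starts from $\bar u(0)$.

The system has the form \eqref{abstract}, with constants independent of $n$ and $\nu$. Let $n\to\infty$ and $\nu_n\to\nu$. By \eqref{quadpart} and \eqref{RL}, it converges in the sense of Lemma~\ref{cauchy}(ii) to \eqref{transport} coupled with
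\[
g=\bar g+Gy,\qquad y'=\cN\big(t,\fu(t,v,g)\big)-(B\bar g)'-c_\nu(t).
\]
By the definition of $c_\nu$, this limit system has the solution $(v_\nu,y_\nu)$. The sequence $\nu_n$ was arbitrary and the ball is compact. Hence for large $n$ the solution $(v^n_\nu,y^n_\nu)$ of the oscillating system exists on $[0,T]$ for all $|\nu|\leq\nu_0$, and its distance to $(v_\nu,y_\nu)$ tends to zero uniformly in $\nu$. For fixed $n$ it is continuous in $\nu$, again by Lemma~\ref{cauchy}.

The map $\nu\mapsto\nu-y^n_\nu(T)$ therefore sends the ball into a ball centered at $0$ whose radius tends to zero. By Brouwer's theorem it has a fixed point $\nu_n$, and $\nu_n\to0$. For this value $y(T)=0$, so $g(T)=\bar g(T)$. Moreover $v^n_{\nu_n}(T)\to\bar v(T)$ in $\cD$, which gives the convergence of $u^n(T)$.
\end{proof}

\section{Prevention of blow-up and proof of Theorem~\ref{main}}\label{sec:main}

In this section $q\in C^\infty([0,T];\cQ_\delta)$ is fixed. The Newton equations play no role until the last paragraph.

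\subsection{Accessible states}
A \emph{state} is a pair $\sigma=(t,u)$, where $u$ is smooth and compatible at time $t$. States form a metrizable space for the convergence of $t$ and of $u\circ\Theta_t$ in $C^\infty(\overline{\cF(0)})$. For $v\in\cD$ we write $[t,v]$ for the state $(t,\fu(t,v,0))$. It depends only on the restriction of $v$ to $\cF(t)$, modulo gradients. If $(t_n,u_n)\to[t,v]$, then
\begin{equation}\label{lift}
(t_n,u_n)=[t_n,v_n]\quad\text{with}\quad v_n:=v+E_{t_n}\PP_{t_n}(u_n-v)\longrightarrow v\ \text{ in }\cD .
\end{equation}

We say that $\sigma$ is \emph{joined} to $\sigma'$ if a smooth Euler flow goes from $\sigma$ to $\sigma'$, with $g$ valued in $\cE$ and vanishing near both ends of the time interval. For states with times in $[0,T)$, we write $\sigma\acc\sigma'$ if, for every sequence $\sigma_n\to\sigma$, there is a sequence $\sigma_n'\to\sigma'$ such that $\sigma_n$ is joined to $\sigma_n'$ for large $n$. The relation $\acc$ is transitive by Lemma~\ref{weber}(ii). By a diagonal argument, the set $\{\sigma':\sigma\acc\sigma'\}$ is closed among the states with times in $[0,T)$.

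We call \eqref{transport} with $f=0$ and $g=0$ the \emph{free system}. By \eqref{lift} and Lemma~\ref{cauchy}(ii), if $v$ solves it on $[t,t']\subset[0,T)$, then
\begin{equation}\label{free}
[t,v(t)]\acc[t',v(t')].
\end{equation}

We shall use the following standard consequence of the Gronwall and Ascoli lemmas.
\begin{itemize}
\item[(F)] If $X^n$ is bounded in $L^\infty(0,1;\cD)$ and converges to $X$ in the sense of distributions, then the time-one maps converge in $C^\infty$.
\end{itemize}

\begin{lemma}\label{inject}
Let $t\in[0,T]$ and $v,w\in\cD$, with $w=0$ near $\Gamma(t)$. Let $\sigma_n\to[t,v]$ be states with times $t_n$, and let $\eps_n\to0^+$ with $t_n+\eps_n\leq T$. Then, for large $n$, $\sigma_n$ is joined in time $\eps_n$ to a state $\sigma_n'$, and $\sigma_n'\to[t,v+w]$. In particular $[t,v]\acc[t,v+w]$ if $t<T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{expel} and a partition of unity, $w=\sum w_i$ on $\cF(t)$ for finitely many $w_i\in\cD$, where the support of $w_i$ is sent into $\operatorname{int}\mathbb B\setminus\overline\Omega$ by a product $\Psi_i$ of maps $\exp X_{q(t),g}$, $g\in\cE$. Consider the linear equation
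\begin{equation}\label{linear}
\partial_sV+\cL_{X_{q(t),g(s)}}V=f(s),\qquad0\leq s\leq1,\qquad V(0)=v .
\end{equation}
For each $i$ in turn, we use $g$ to push $V$ forward by $\Psi_i$, then $f$ to add $(\Psi_i)_*w_i$, then $g$ to push forward by $\Psi_i^{-1}$. After a reparametrization of time, this gives $g\in C_c^\infty((0,1);\cE)$ and $f\in C_c^\infty((0,1);\cD)$, with $f$ supported outside $\overline\Omega$, such that $V(1)=v+\sum w_i$.

Write $\sigma_n=[t_n,v_n]$ as in \eqref{lift}, and put $t'=t_n+\eps_ns$. Solve \eqref{transport} from $v_n$ with normal velocity $\eps_n^{-1}g(s)$ and force $\eps_n^{-1}f(s)$. In the variable $s$ the equation is $\partial_sV+\cL_UV=f(s)$ with
\[
U=E_{t'}\big(\eps_n\PP_{t'}V+\eps_nu_\cS(t')+\nabla\cA_{t'}[g(s)]\big).
\]
It converges to \eqref{linear}, and Lemma~\ref{cauchy}(ii) concludes.
\end{proof}

Until Section~\ref{sec:concl} we fix $t<T$ and omit it from $\cF$, $\Gamma$, $E$, $\PP$, $\cA$. Let
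\[
\mathfrak p:=\{E\PP w\ :\ w\in\cD,\ w=0\text{ near }\Gamma\}.
\]
This vector space consists of the velocities induced by vorticity injected away from $\Gamma$. For each $g\in\cC$, with $\alpha=\cA[g]$,
\begin{equation}\label{pot}
\text{some element of $\mathfrak p$ equals $\nabla\alpha$ in $\overline\cF$ near $\Gamma$.}
\end{equation}
Indeed, let $\chi$ equal $1$ near $\Gamma$ and $0$ near $\partial\cF\setminus\Gamma$. The function $\div(\chi\nabla\alpha)$ belongs to $C_c^\infty(\cF)$ and has zero mean, so it is the divergence of some $w_1\in C_c^\infty(\cF;\R^d)$ \cite[Chapter III]{Galdi}. Then $w:=-\alpha\nabla\chi-w_1$ has compact support in $\cF$, and $\PP w=w+\nabla(\chi\alpha)=\chi\nabla\alpha-w_1$.

\begin{lemma}\label{push}
For all $X\in\mathfrak p$ and $v\in\cD$ we have $[t,v]\acc[t,(\exp X)_*v]$.
\end{lemma}

\begin{proof}
Write $X=E\PP w$. Let $V$ solve $\partial_sV+\cL_{E\PP V}V=0$ with $V(0)=w$ on an interval $[0,s_0]$, and let $\Phi_s$ be the flow map of $E\PP V$. Fix $s\in(0,s_0]$.

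Let $v^\eps$ solve the free system with $v^\eps(t)=v+w/\eps$. The function $V^\eps(s'):=\eps v^\eps(t+\eps s')$ has initial value $w+\eps v$ and is transported by $E_{t'}(\PP_{t'}V^\eps+\eps u_\cS(t'))$, where $t'=t+\eps s'$. By Lemma~\ref{cauchy}(ii), it exists on $[0,s]$ for small $\eps$ and converges to $V$. So the corresponding flow map $\Phi^\eps_s$ converges to $\Phi_s$. It sends $\Gamma(t)$ onto $\Gamma(t+\eps s)$, so $(\Phi^\eps_s)_*w$ vanishes near $\Gamma(t+\eps s)$. Lemma~\ref{inject}, \eqref{free} and Lemma~\ref{inject} again give
\[
[t,v]\acc[t,v+w/\eps]\acc\big[t+\eps s,(\Phi^\eps_s)_*(v+w/\eps)\big]\acc\big[t+\eps s,(\Phi^\eps_s)_*v\big].
\]
Letting $\eps\to0$, we get $[t,v]\acc[t,(\Phi_s)_*v]$ for all $v$. We iterate this $k$ times with $s=1/k$. By (F), $(\Phi_{1/k})^k\to\exp X$, and the lemma follows.
\end{proof}

\subsection{The deformations of the wall generated by potential flows}
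Set
\[
\mathfrak a:=\{X\in\cD: X\cdot n=0,\ \div X=0\text{ on }\Gamma\},\qquad
\mathfrak n:=\{X\in\cD: X=0,\ \nabla X=0\text{ on }\Gamma\}.
\]
Both $\mathfrak p$ and $\mathfrak n$ are contained in $\mathfrak a$.

\begin{proposition}\label{Lie}
The time-one map of any smooth time-dependent field with values in $\mathfrak a$ is a $C^\infty$ limit of finite products of maps $\exp X$, $X\in\mathfrak p\cup\mathfrak n$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a Lie algebra.} Let $\mathcal H$ be the set of diffeomorphisms which are such limits. It is closed and stable under composition. Let
\[
\mathfrak h:=\{X\in\mathfrak a:\ \exp(sX)\in\mathcal H\text{ for all }s\in\R\}.
\]
This set is closed and contains $\mathfrak p$ and $\mathfrak n$. It is a vector space, as one sees by applying (F) to fields which alternate rapidly between $2X$ and $2Y$.

Let $X,Y\in\mathfrak h$ and $\Psi=\exp(sX)$. Then $\Psi$ preserves $\Gamma$ and $\det\nabla\Psi=1$ on $\Gamma$. So $\Ad_\Psi Y:=(\nabla\Psi\,Y)\circ\Psi^{-1}$ belongs to $\mathfrak a$. Its flow maps are $\Psi\circ\exp(s'Y)\circ\Psi^{-1}$, so it belongs to $\mathfrak h$. Differentiating in $s$, we get $[X,Y]:=(X\cdot\nabla)Y-(Y\cdot\nabla)X\in\mathfrak h$. By (F) and approximation by step functions, it suffices to prove that $\mathfrak h=\mathfrak a$.

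Let $\cV$ be the space of smooth tangent fields on $\Gamma$, and let $\sS:=\nabla_\Gamma n$ be the shape operator. Define
\[
j:\mathfrak a\to\cV\times\cV,\qquad j(X)=(a,\beta):=\big(X|_\Gamma,\ (\rot X)n\big).
\]
Differentiating $X\cdot n=0$ along $\Gamma$ and using $\div X=0$, we find
\begin{equation}\label{normalder}
(\nabla X)n=\beta-\sS a-(\div_\Gamma a)\,n\qquad\text{on }\Gamma .
\end{equation}
So $\ker j=\mathfrak n$. Prescribing $X|_\Gamma=a$ and the normal derivative \eqref{normalder} in a tubular neighborhood gives a continuous right inverse of $j$. Hence $\mathfrak j:=j(\mathfrak h)$ is a closed subspace, and we must show that $\mathfrak j=\cV\times\cV$.

\smallskip
\emph{Step 2: potentials and their brackets.} By \eqref{pot} and Lemma~\ref{runge}(i),
\begin{equation}\label{grad}
(\nabla_\Gamma\psi,0)\in\mathfrak j\qquad\text{for all }\psi\in C^\infty(\Gamma).
\end{equation}
For $i=1,2$, let $X_i\in\mathfrak p$ equal $\nabla\alpha_i$ near $\Gamma$, as in \eqref{pot}. Let $\psi_i=\alpha_i|_\Gamma$ and let $H_i$ be the Hessian matrix of $\alpha_i$. Then $[X_1,X_2]=H_2\nabla\alpha_1-H_1\nabla\alpha_2$. The third derivatives contribute a symmetric matrix to its gradient, so
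\[
\rot[X_1,X_2]=2(H_2H_1-H_1H_2).
\]
On $\Gamma$, the tangential block of $H_i$ is the intrinsic Hessian $\nabla^2_\Gamma\psi_i$, and \eqref{normalder} gives $H_in=-\sS\nabla_\Gamma\psi_i-(\Delta_\Gamma\psi_i)n$. Therefore $j([X_1,X_2])=\mathsf B(\psi_1,\psi_2)$, where the two components of $\mathsf B$ are
\begin{align*}
a&=\nabla_\Gamma^2\psi_2\,\nabla_\Gamma\psi_1-\nabla_\Gamma^2\psi_1\,\nabla_\Gamma\psi_2,\\
\beta&=2(\nabla_\Gamma^2\psi_1+\Delta_\Gamma\psi_1)\,\sS\nabla_\Gamma\psi_2-2(\nabla_\Gamma^2\psi_2+\Delta_\Gamma\psi_2)\,\sS\nabla_\Gamma\psi_1 .
\end{align*}
By density, $\mathsf B(\psi_1,\psi_2)\in\mathfrak j$ for all smooth $\psi_1,\psi_2$.

We now allow complex-valued functions, by taking real and imaginary parts. For real $A,\phi\in C^\infty(\Gamma)$, the expression $\frac1{2i}\mathsf B(Ae^{-i\lambda\phi},Ae^{i\lambda\phi})$ is a polynomial in $\lambda$ with values in $\mathfrak j$. So its coefficients lie in $\mathfrak j$. With $\zeta:=\nabla_\Gamma\phi$, the coefficient of $\lambda^3$ is $A^2\,\Xi(\zeta)$, where
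\[
\Xi(\zeta):=\Big(|\zeta|^2\zeta,\ -2(\sS\zeta\cdot\zeta)\,\zeta-2|\zeta|^2\,\sS\zeta\Big).
\]
Every smooth function is a difference of two squares, so
\begin{equation}\label{drift}
\rho\,\Xi(\nabla_\Gamma\phi)\in\mathfrak j\qquad\text{for all }\rho,\phi\in C^\infty(\Gamma).
\end{equation}
Using local coordinates as functions $\phi$ and a partition of unity, we see that every $a\in\cV$ is the first component of an element of $\mathfrak j$. It remains to prove that the closed subspace $\mathcal I:=\{\beta:(0,\beta)\in\mathfrak j\}$ equals $\cV$.

\smallskip
\emph{Step 3: curvature produces a shear.} Let $\Gamma'$ be a component of $\Gamma$. At a point of $\Gamma'$ farthest from the origin, $\sS$ is definite. Choose $\phi$ with nonzero gradient there. By Sard's theorem there is a nearby point $x_0$ at which $\sS$ is definite and such that $\phi(x_0)$ is a regular value of $\phi$. Let $\chi\in C_c^\infty(\R)$ be supported in the open set of regular values, with $\chi(\phi(x_0))=1$.

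Take $\rho=\chi(\phi)/|\zeta|^2$ in \eqref{drift}. The first component is then $\chi(\phi)\nabla_\Gamma\phi$, which is a gradient. Subtracting \eqref{grad}, we find that the second component $\beta_0$ belongs to $\mathcal I$. Moreover
\begin{equation}\label{nonzero}
\beta_0\cdot\nabla_\Gamma\phi=-4\,\sS\zeta\cdot\zeta\neq0\qquad\text{at }x_0 .
\end{equation}

\smallskip
\emph{Step 4: one shear generates all of them.} If $j(Y)=(0,\beta)$, then $Y=0$ and $\nabla Y=\beta n^t$ on $\Gamma$. Let $\Psi=\exp X$ with $X\in\mathfrak h$, and let $J_\Psi>0$ be the Jacobian of $\Psi|_\Gamma$. Since $\det\nabla\Psi=1$ on $\Gamma$, we have $(\nabla\Psi)^{-t}n=J_\Psi\,n\circ\Psi$. Hence $j(\Ad_\Psi Y)=(0,T_\Psi\beta)$, where
\[
T_\Psi\beta:=(J_\Psi\,\nabla\Psi\,\beta)\circ\Psi^{-1}.
\]
So $\mathcal I$ is invariant under $T_\Psi$. By Step 2, $X|_\Gamma$ can be any $a\in\cV$. Replacing $X$ by $sX$ and differentiating at $s=0$, we see that $\mathcal I$ is invariant under
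\[
L_a\beta:=[a,\beta]-(\div_\Gamma a)\,\beta,\qquad a\in\cV .
\]
For functions $\rho,\theta$, and with a dot denoting the derivative along $\beta_0$,
\[
L_{\rho\beta_0}(\theta\beta_0)=\big(\rho\dot\theta-2\dot\rho\,\theta-\rho\,\theta\div_\Gamma\beta_0\big)\beta_0 .
\]
It follows that $L_{\rho e^{-i\lambda\phi}\beta_0}L_{e^{i\lambda\phi}\beta_0}\beta_0$ is a polynomial in $\lambda$ whose coefficient of $\lambda^2$ is $6\rho\dot\phi^2\beta_0$. Thus $\beta_1:=\dot\phi^2\beta_0$ satisfies $\rho\beta_1\in\mathcal I$ for every $\rho\in C^\infty(\Gamma)$, and $\beta_1(x_0)\neq0$ by \eqref{nonzero}.

Consequently $\rho\,T_\Psi\beta_1\in\mathcal I$ for every $\rho$ and every product $\Psi$ of maps $\exp X$, $X\in\mathfrak h$. On $\Gamma$ these products include all products of flow maps of tangent fields. So they can send $x_0$ to any point of $\Gamma'$, and the line spanned by $\beta_1(x_0)$ to any tangent line at that point. The fields $T_\Psi\beta_1$ therefore provide a frame near each point of $\Gamma'$. A partition of unity gives $\mathcal I=\cV$.
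\end{proof}

\subsection{Undoing a deformation}
Let $z$ be the signed distance to $\Gamma$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\chi_\eps:=\chi(z/\eps)$.

\begin{proposition}\label{reset}
Let $\Psi$ be the time-one map of a smooth field with values in $\mathfrak a$, and let $v\in\cD$ and $\eta>0$. There is $v'\in\cD$ such that $[t,v]\acc[t,v']$ and $|v'-\Psi_*v|_1\leq\eta$.
\end{proposition}

\begin{proof}
Proposition~\ref{Lie} gives a product $\Psi_1$ of maps $\exp X$, $X\in\mathfrak p\cup\mathfrak n$, such that $|(\Psi_1)_*v-\Psi_*v|_1\leq\eta/2$. Let $\Psi_2$ be obtained by deleting the factors with $X\in\mathfrak n$. By Lemma~\ref{push}, $[t,v]\acc[t,(\Psi_2)_*v]$.

The deleted factors fix $\Gamma$ pointwise, with differential equal to the identity there, and all factors preserve $\Gamma$. So $\Psi_1$ and $\Psi_2$ have the same values and differentials on $\Gamma$. Since push-forward commutes with the exterior derivative, $w:=(\Psi_1)_*v-(\Psi_2)_*v$ satisfies
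\[
w=0\quad\text{and}\quad\rot w=0\qquad\text{on }\Gamma .
\]
Write $w=zw_1$ near $\Gamma$, and let $\omega(w):=w(\nabla z)^t-(\nabla z)w^t$. On $\Gamma$ we have $\omega(w_1)=\rot w=0$. So $\omega(w)=z\,\omega(w_1)$ is $z^2$ times a smooth matrix. Now
\[
\rot(\chi_\eps w)=\chi_\eps\rot w+\eps^{-1}\chi'(z/\eps)\,\omega(w).
\]
Hence $\chi_\eps w$ and $\rot(\chi_\eps w)$ are bounded in $W^{1,\infty}$. They are supported in a set of measure $O(\eps)$, so $|\chi_\eps w|_1\to0$. For small $\eps$ take
\[
v':=(\Psi_2)_*v+(1-\chi_\eps)w=(\Psi_1)_*v-\chi_\eps w .
\]
Lemma~\ref{inject} gives $[t,(\Psi_2)_*v]\acc[t,v']$.
\end{proof}

\subsection{Conclusion}\label{sec:concl}
We measure the size of a state by
\[
\mathsf N([t,v]):=\big\|\PP_0(\Theta_t^{-1})_*v\big\|_{W^{2,4}(\cF(0))}.
\]
This is well defined and continuous on states, because push-forward preserves gradients. It is a seminorm in $v$, and $\mathsf N([t,v])\leq C|v|_1$ by \eqref{elliptic}. Conversely, a state $\sigma=(t,u)$ equals $[t,v]$ with $v=E_t\PP_tu$, and then $|v|_1\leq C\,\mathsf N(\sigma)$. The constants are uniform for $t\in[0,T]$.

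Let $\sigma_0:=(0,u_0)$ and $R:=\mathsf N(\sigma_0)+2$. By Lemma~\ref{cauchy}(i), there is $\tau>0$ such that, from any state with time $t$ and $\mathsf N\leq R$, the free system has a smooth solution up to time $\min(t+2\tau,T)$. Let $k$ be the largest integer with $k\tau<T$. We construct states $\sigma_i$ with times $i\tau$, for $i\leq k$, such that
\begin{equation}\label{chain}
\sigma_i\acc\sigma_{i+1},\qquad\mathsf N(\sigma_{i+1})\leq\mathsf N(\sigma_i)+1/k\qquad(0\leq i<k).
\end{equation}

Suppose that $\sigma_i$ is constructed, with $i<k$, and let $t_0=i\tau$ and $t_1=t_0+\tau$. Since $\mathsf N(\sigma_i)\leq R$, the free system has a solution $v$ on $[t_0,t_1]$ with $[t_0,v(t_0)]=\sigma_i$. Let $\Phi_s$ be the flow map of the corresponding field $U$, starting at time $t_0$, and set
\[
\Psi_s:=\Theta_{t_1}\circ\Theta_s^{-1}\circ\Phi_s\circ\Phi_{t_1}^{-1},\qquad t_0\leq s\leq t_1 .
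\]
Then $\Psi_{t_1}=\mathrm{Id}$, and the path $\Psi_s$ is generated by the image of the vector field $U(s)-b(s)$ under $\Theta_{t_1}\circ\Theta_s^{-1}$. The field $U(s)-b(s)$ is tangent to $\Gamma(s)$ and has zero divergence on it. The map $\Theta_{t_1}\circ\Theta_s^{-1}$ is an isometry near each component of $\Gamma(s)$. So the generator belongs to the space $\mathfrak a$ attached to time $t_1$, and Proposition~\ref{reset} applies to $\Psi_{t_0}$. Moreover
\[
(\Psi_{t_0})_*v(t_1)=(\Theta_{t_1}\circ\Theta_{t_0}^{-1})_*v(t_0),
\]
and this field defines a state at time $t_1$ of size exactly $\mathsf N(\sigma_i)$. Thus \eqref{free} and Proposition~\ref{reset} give $\sigma_{i+1}$ satisfying \eqref{chain}.

If $k\geq1$, it follows that $\sigma_0$ is joined to a state close to $\sigma_k$, with $\mathsf N\leq R$ and time larger than $T-2\tau$. From that state, or from $\sigma_0$ if $k=0$, the free system reaches time $T$. We obtain a smooth Euler flow $\tilde u$ on $[0,T]$ with $\tilde u(0)=u_0$, whose normal velocity takes values in $\cE$ and vanishes near $0$ and $T$.

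We next adjust the final velocity. Apply Lemma~\ref{inject} at $t=T$ to the states of $\tilde u$ at times $T-1/n$, with $\eps_n=1/n$ and
\[
v=E_T\tilde u(T),\qquad w=(1-\chi_\eps)E_T\big(u_T-\tilde u(T)\big).
\]
The velocity of $[T,v+w]$ is $u_T-\PP_T\big(\chi_\eps(u_T-\tilde u(T))\big)$, which tends to $u_T$ in $L^p$ as $\eps\to0$. Taking $\eps$ small and then $n$ large, we get a smooth Euler flow $\bar u$ on $[0,T]$ with $\bar u(0)=u_0$ and $\|\bar u(T)-u_T\|_{L^p}\leq\eta/2$. Its normal velocity still takes values in $\cE$ and vanishes at $0$ and $T$.

If $q$ is admissible, Proposition~\ref{adjust} now gives the solution required in Theorem~\ref{main}. The necessity of admissibility follows from \eqref{Newton}. \qed

\section{Proof of Theorem~\ref{rough}}\label{sec:rough}

We first treat case (a). Let $\cF_0:=\cF(0)$, $\omega_0:=\curl u_0$ and $r:=\|\omega_0\|_\infty$.

\subsection{Transport with inflow}
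We use the following result of Boyer \cite{Boyer}, see also \cite[Chapter VI]{BF}. Let $V\in L^\infty(0,T;W^{1,4}(\cF_0))$ be divergence-free, with normal trace $g$. There is a unique pair of bounded functions, $\varpi$ on $(0,T)\times\cF_0$ and $\varpi^+$ on $\{g>0\}$, such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\cF_0}\varpi\,(\partial_t\phi+V\cdot\nabla\phi)+\int_{\cF_0}\omega_0\,\phi(0)=\iint_{\{g>0\}}g\,\varpi^+\phi
\end{equation}
for all $\phi\in C_c^1([0,T)\times\overline{\cF_0})$. Both functions are bounded by $r$, and $\varpi\in C^0([0,T];L^p)$ for all $p<\infty$. The absence of an integral over $\{g<0\}$ expresses that the entering vorticity is zero.

For $\varpi\in L^\infty(\cF_0)$, let $w[\varpi]$ be the divergence-free field tangent to $\partial\cF_0$ with curl $\varpi$ and with the same circulations around the bodies as $u_0$. Thus $w[\omega_0]=\PP_0u_0$. Put
\[
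u[t,\varpi,g]:=\fu\big(t,(\Theta_t)_*w[\varpi],g\big).
\]
Its curl is $\varpi\circ\Theta_t^{-1}$, because $\Theta_t$ preserves area. On the ball $\|\varpi\|_\infty\leq r$, the weak-$*$ topology coincides with that of $W^{-1,4}$. On this ball $u[t,\varpi,g]\circ\Theta_t$ is continuous in $(t,\varpi,g)$, for $g\in\cE$, with values in $W^{1,4}$ with its weak topology, and hence with values in $C^0(\overline{\cF_0})$. So $\cN(t,u[t,\varpi,g])$ is continuous too.

\subsection{A fixed point}
For a constant $M$ chosen below, let $\mathcal B$ be the set of $\varpi\in C^0([0,T];W^{-1,4}(\cF_0))$ which are $M$-Lipschitz in time and satisfy $\|\varpi(t)\|_\infty\leq r$. This set is convex and compact. For $\varpi\in\mathcal B$ and $|\nu|\leq1$, let $y_\nu(t)=t\nu/T$ and
\[
c(t):=\cN\big(t,u[t,\varpi(t),Gy_\nu]\big)-\nu/T .
\]
Extend $c$ by constants outside $[0,T]$, and let $c_n$ be its mollification at scale $1/n$. Consider the ordinary differential equation
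\begin{equation}\label{ode2}
y'=\cN\big(t,u[t,\varpi(t),g]\big),\qquad g=Gy+\mathcal O_n(t,c_n(t)),\qquad y(0)=0 .
\end{equation}
Set $u=u[t,\varpi(t),g(t)]$ and $V:=(\nabla\Theta_t)^{-1}(u-b)\circ\Theta_t$. The field $V$ is divergence-free in $\cF_0$ and has normal trace $g$. As long as $|y|\leq2$, it is bounded by a constant independent of $M$, $n$, $\varpi$ and $\nu$. We choose $M$ so that $r\|V\|_{L^4}\leq M$ in that case.

Let $n\to\infty$ along any convergent sequence of parameters $(\varpi,\nu)$. By \eqref{quadpart} and \eqref{RL}, equation \eqref{ode2} converges to $y'=\cN(t,u[t,\varpi(t),Gy])-c(t)$, whose solution is $y_\nu$. We apply Lemma~\ref{cauchy}(ii) with no component $v$ and use the compactness of the parameter set. This lets us fix $n$ such that, for all $(\varpi,\nu)$, the solution of \eqref{ode2} exists on $[0,T]$ and $|y-y_\nu|\leq1$. Note that $g\in C^1([0,T];\cE)$.

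Let $\tilde\varpi$ be the solution of \eqref{weak} for the field $V$. Since $\partial_t\tilde\varpi=-\div(\tilde\varpi V)$, it belongs to $\mathcal B$. So
\[
(\varpi,\nu)\longmapsto\big(\tilde\varpi,\ \nu-y(T)\big)
\]
maps $\mathcal B\times\{|\nu|\leq1\}$ into itself. This map is continuous. Indeed, when the parameters converge, $y$, $g$ and $V$ converge uniformly. Weak-$*$ limits of the pairs $(\tilde\varpi,\tilde\varpi^+)$ then satisfy \eqref{weak}, and we conclude by uniqueness and the compactness of $\mathcal B$. Schauder's theorem gives a fixed point. For it, $y(T)=0$, so $g(0)=g(T)=0$. Moreover $u(0)=u_0$, and $u\in C^0([0,T];W^{1,p})$ for all $p<\infty$.

\subsection{Conclusion}
Let $w(t):=w[\varpi(t)]$. Let $\psi$ be smooth, zero on $\partial\Omega$ and constant on each body. Since the circulations of $w$ are constant, $\int w\cdot\nabla^\perp\psi+\int\varpi\psi$ does not depend on time. By \eqref{weak},
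\[
\frac d{dt}\int_{\cF_0}w\cdot\nabla^\perp\psi=-\int_{\cF_0}\varpi V^\perp\cdot\nabla^\perp\psi .
\]
The fields $\nabla^\perp\psi$ are dense in the range of $\PP_0$, and $\varpi V^\perp=(\rot w)V$. Therefore
\begin{equation}\label{weq}
\partial_tw=-\PP_0\big((\rot w)V\big).
\end{equation}
In particular $w$, and hence $u$, is $C^1$ in time with values in $L^p$.

We push \eqref{weq} forward by $\Theta_t$. Since $u-(\Theta_t)_*w$ is a gradient, we find that $\partial_tu+\cL_bu+(\rot u)(u-b)$ is a gradient. By \eqref{Cartan}, so is $\partial_tu+(u\cdot\nabla)u$. This gives \eqref{Euler}, with the stated regularity of $P$. Finally $Bg=y$, so \eqref{ode2} is \eqref{ode}, and the Newton equations hold.

In case (b) we take $w:=\PP_0u_0$, which is smooth and independent of time. As $\rot w=0$, equation \eqref{weq} holds for every $V$. The same proof applies, with a fixed point in $\nu$ alone. \qed

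\section{A remaining question}\label{sec:open}

In Theorem~\ref{main} the normal velocity is finite-dimensional, but the entering vorticity is not. Lemma~\ref{inject} uses it in an essential way, and the proof gives no useful bound on the size of the controls. Theorem~\ref{rough} shows that no entering vorticity is needed for irrotational flows or in the planar setting of \cite{GKS2}. We do not know whether the same is true in general.

\begin{OpenP}
Let $d=3$, and assume that $\curl u_0$ vanishes near $\overline\Sigma$ but not on the bodies. Does the first part of Theorem~\ref{main} hold with zero entering vorticity?
\end{OpenP}

\end{document}
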